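\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[english]{babel}
\usepackage{hyperref}
\hypersetup{colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=red}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\numberwithin{equation}{section}

\title{Small triangulations of $\R P^n$ from Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Adiprasito--Avvakumov--Karasev theorem on subexponential triangulations of $\R P^n$, based on the Minkowski sum of a Hanner polytope and its polar. It yields the optimal order of $e^{O(\sqrt n)}$ vertices.
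\end{abstract}

\maketitle

\section{Introduction}

A manifold that is easy to describe may still need many vertices to be triangulated, and real projective space is a basic example. To triangulate it is to triangulate the sphere symmetrically, so that opposite vertices have disjoint closed stars. The least number $\mu_n$ of vertices in a triangulation of $\R P^n$ has been narrowed down in three stages.

\begin{itemize}
\item[$\circ$] K\"uhnel \cite{Kuhnel} showed that $\mu_n\le 2^{n+1}-1$, and Arnoux and Marin \cite{AM} that $\mu_n\ge\binom{n+2}{2}$. Venturello and Zheng \cite{VZ} later lowered the base of the exponential.
\item[$\circ$] Adiprasito, Avvakumov, and Karasev \cite{AAK} proved that $\mu_n\le e^{(\frac12+o(1))\sqrt n\log n}$, with a sphere that bounds a convex polytope. Frankl, Pach, and P\'alv\"olgyi \cite{FPP} tuned the parameters of this construction to get $e^{O(\sqrt{n\log n})}$.
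\item[$\circ$] Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski \cite{FHMNV} recently determined the order of $\log\mu_n$ by proving that $\frac12e^{\sqrt n/2}\le\mu_n\le 2^{10\sqrt{n+1}}$.
\end{itemize}

These subexponential constructions share one plan. One finds a small family of sets with an exchange property, turns the sets into vectors, and uses the exchange property to control the faces of their convex hull. The family comes from a partition into blocks in \cite{AAK, FPP}, and from recursively defined cographs in \cite{FHMNV}. In \cite{AAK} the verification takes a projection argument, a comparison of normalized coordinate sums, and a case analysis of the exchanges.

We use a Minkowski sum instead. Its faces are sums of faces of the summands, so no exchange property is needed and no convex hull has to be analyzed. The stars of opposite vertices are disjoint simply because $\langle a,b\rangle$ and $\langle -a,b\rangle$ cannot both be positive.

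The objects involved are known. Our summands are Hanner polytopes \cite{Hanner}, built by the alternating recursion that Figiel, Lindenstrauss, and Milman \cite{FLM} used to get few vertices and few facets at once, see also \cite{Milo}. Hanner polytopes are encoded by cographs \cite{Reisner}, so the recursion is also akin to that of \cite{FHMNV}. Sums of polytopes with their polars were studied by Fukuda and Weibel \cite{FW}. Guyer, Steinerberger, and Yang \cite{GSY} used positive inner products, between adjacent vertices, to certify that stars are disjoint, and they raised the dimension by capping a prism, which our last step resembles. What we add is the observation that the Minkowski sum has the required property, and the short proof that results.

\section{Main result}

\begin{thm}
\label{thm:main}
In every dimension $n\ge1$ there is a convex $n$-dimensional polytope $P=-P\subset\R^n$ with the following properties.
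\begin{itemize}
\item[(i)] Each vertex of $P$ is a unit vector whose coordinates are all non-negative or all non-positive.
\item[(ii)] For each vertex $p$ of $P$, every facet containing $p$ is disjoint from every facet containing $-p$.
\item[(iii)] $P$ has fewer than $2^{8\sqrt n}$ vertices.
\end{itemize}
\end{thm}

This is \cite[Theorem 2.1]{AAK}, with the bound $e^{(\frac12+o(1))\sqrt n\log n}$ replaced by an asymptotically smaller one, of the order first reached in \cite{FHMNV}. We have not tried to optimize the constant $8$. For completeness we recall from \cite{AAK} how the triangulation follows.

\begin{cor}
\label{cor:rp}
For every $n\ge 1$, the space $\R P^{n-1}$ can be triangulated with fewer than $2^{8\sqrt n}$ vertices.
\end{cor}

\begin{proof}
Order the pairs of opposite vertices of $P$. A proper face contains at most one vertex of each pair, so it has a first vertex. Going up in dimension, triangulate each proper face as the cone from its first vertex over those of its faces that miss this vertex. This pulling triangulation of $\partial P$ is symmetric and has no new vertices.

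Each simplex lies in a facet, so it embeds in $\partial P/\Z_2\cong\R P^{n-1}$. Suppose that the images of two simplices $\sigma,\tau$ have the same vertices. Replacing $\tau$ by $-\tau$ if necessary, we may assume that $\sigma$ and $\tau$ meet. By (ii) no vertex of $\sigma$ is then opposite to a vertex of $\tau$, and so $\sigma=\tau$. Hence the images form a simplicial complex.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

All polytopes below are convex, full-dimensional, and symmetric about the origin. We write $v(K)$ for the number of vertices of $K$, and use three standard operations.
\begin{itemize}
\item The \emph{Minkowski sum} of $K,L\subset\R^n$ is $K+L=\{a+b: a\in K,\ b\in L\}$. Each of its vertices is the sum of a vertex of $K$ and a vertex of $L$.
\item The \emph{product} $K_1\times K_2$ has the vertices $(a_1,a_2)$, where $a_i$ is a vertex of $K_i$.
\item The \emph{free sum} $L_1\oplus L_2$ has the vertices $(b_1,0)$ and $(0,b_2)$, where $b_i$ is a vertex of $L_i$.
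\end{itemize}

\begin{define}
Let $K,L\subset\R^n$ be polytopes. A vertex $a$ of $K$ and a vertex $b$ of $L$ are \emph{partners} if some non-zero linear function attains its maximum over $K$ at $a$ and its maximum over $L$ at $b$ (ties are allowed). The pair $(K,L)$ is \emph{acute} if $\langle a,b\rangle>0$ for all partners $a,b$.
\end{define}

The first claim below turns an acute pair into a polytope satisfying (ii). The second builds new acute pairs from old ones, and the third iterates this.

\begin{clm}
\label{clm:sum}
Every vertex of $K+L$ is a sum of partners. If $(K,L)$ is acute, then $K+L$ satisfies \textup{(ii)}.
\end{clm}

\begin{proof}
For $a\in K$ and $b\in L$, the point $a+b$ maximizes a linear function over $K+L$ if and only if $a$ maximizes it over $K$ and $b$ maximizes it over $L$. This gives the first assertion.

Let $a+b$ be a vertex, and suppose that facets $F\ni a+b$ and $F'\ni -a-b$ meet. Then they share a vertex $a'+b'$. The outer normal of $F$ shows that $a,b'$ are partners, and the outer normal of $F'$ shows that $-a,b'$ are partners. So $\langle a,b'\rangle>0$ and $\langle -a,b'\rangle>0$, which is absurd.
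\end{proof}

\begin{clm}
\label{clm:prod}
Let $a=(a_1,a_2)$ and $b=(b_1,0)$ be partners in $(K_1\times K_2,\,L_1\oplus L_2)$. Then $a_1,b_1$ are partners in $(K_1,L_1)$, and $\langle a,b\rangle=\langle a_1,b_1\rangle$. The analogous statement holds for $b=(0,b_2)$. In particular, if both pairs $(K_i,L_i)$ are acute, then so is $(K_1\times K_2,\,L_1\oplus L_2)$.
\end{clm}

\begin{proof}
Let $a$ and $b$ maximize $\langle x,\cdot\rangle$, where $x=(x_1,x_2)\ne0$. Then $a_1$ and $b_1$ maximize $\langle x_1,\cdot\rangle$ over $K_1$ and $L_1$. The origin is interior to $L_1\oplus L_2$, so $\langle x_1,b_1\rangle=\langle x,b\rangle>0$, and therefore $x_1\neq0$.
\end{proof}

\begin{clm}
\label{clm:size}
Let $1\le n\le N$, where $N$ is a power of two. There are polytopes $K,L\subset\R^n$ such that
\begin{itemize}
\item[(1)] $\langle a,b\rangle=1$ for all partners $a,b$;
\item[(2)] the vertices of $K$ have a common length, and so do the vertices of $L$;
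\item[(3)] $4v(K)\le 8^{\sqrt N}$ and $2v(L)\le 8^{\sqrt{N/2}}$.
\end{itemize}
\end{clm}

\begin{proof}
For $n=1$ take $K=L=[-1,1]$; here (3) holds since $4=8^{2/3}<8^{\sqrt{1/2}}$.

For $n>1$ write $n=n_1+n_2$ with $1\le n_i\le N/2$, and by induction take pairs $(K_i,L_i)$ for $n_i$ and $N/2$. Scaling $K_i$ and $L_i$ by reciprocal factors preserves (1)--(3), so we may assume that the vertices of $K_1$ and $K_2$ are unit vectors. Now swap the roles of the two polytopes and put
\[
K=L_1\times L_2,\qquad L=K_1\oplus K_2.
\]
Then (1) follows from Claim \ref{clm:prod}, (2) from the description of the vertices, and (3) from
\begin{align*}
4v(K)&=2v(L_1)\cdot 2v(L_2)\le 8^{2\sqrt{N/4}}=8^{\sqrt N},\\
2v(L)&=2v(K_1)+2v(K_2)\le 8^{\sqrt{N/2}}.\qedhere
\end{align*}
\end{proof}

The sum $K+L$ is already enough for Corollary \ref{cor:rp}. To get (i) as well, we spend one dimension on making the polytope long and thin.

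\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=1$ take $P=[-1,1]$. For $n>1$ take $K,L\subset\R^{n-1}$ from Claim \ref{clm:size}, with $N<2n$. Let $\alpha$ and $\beta$ be the lengths of their vertices. By (1), every sum of partners has length $\rho=\sqrt{\alpha^2+\beta^2+2}>\alpha$. For $R>\rho$, define $0<h<H$ by $\rho^2+h^2=\alpha^2+H^2=R^2$, and put
\[
Q=\bigl(K\times[-h,h]\bigr)+\bigl(L\oplus[h-H,H-h]\bigr)\subset\R^n.
\]
Two symmetric segments form an acute pair, whose partners are the endpoints of equal sign. So by Claims \ref{clm:sum} and \ref{clm:prod}, $Q$ satisfies (ii), and each of its vertices has the form
\[
(a+b,\pm h)\qquad\text{or}\qquad(a,\pm H),
\]
where $a$ is a vertex of $K$ and $b$ is a partner of $a$ in $L$. This gives (iii):
\[
v(Q)\le 2v(K)\bigl(v(L)+1\bigr)<4v(K)\cdot 2v(L)\le 8^{\sqrt{2n}+\sqrt n}<2^{8\sqrt n}.
\]

By the choice of $h$ and $H$, the vertices of $Q/R$ are unit vectors, and they tend to $\pm(0,\dots,0,1)$ as $R\to\infty$. Let $P$ be the image of $Q/R$ under a fixed rotation taking $(0,\dots,0,1)$ into the interior of the positive orthant. Then $P$ satisfies (ii) and (iii), and for large $R$ it satisfies (i).
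\end{proof}

\begin{rem}
In the proof of Claim \ref{clm:size}, $K$ is a Hanner polytope and $L$ is its polar. Property (1) is a signed version of the classical fact that in a cograph every maximal clique meets every maximal independent set in exactly one vertex \cite{CLS}.
\end{rem}

\begin{rem}
The family used in \cite{AAK} also appears in this setting. Split the coordinates into blocks, let $K$ be the product of the standard crosspolytopes on the blocks, and let $L$ be the free sum of the standard cubes on the blocks. This pair is acute by repeated use of Claim \ref{clm:prod}. A vertex of $K+L$ is supported on one whole block and one coordinate from each other block, and these supports are the maximal sets of that family.
\end{rem}

The definition of an acute pair allows more freedom than we have used, which suggests a question.

\begin{que}
How small can $v(K+L)$ be for an acute pair $(K,L)$ in $\R^n$? Is the minimum attained by a Hanner polytope and its polar?
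\end{que}

{\small
\begin{thebibliography}{FHMNV26}

\bibitem[AAK22]{AAK}
K.~Adiprasito, S.~Avvakumov, and R.~Karasev, \emph{A subexponential size triangulation of $\R P^n$}, Combinatorica \textbf{42} (2022), 1--8. arXiv:2009.02703.

\bibitem[AM91]{AM}
P.~Arnoux and A.~Marin, \emph{The K\"uhnel triangulation of the complex projective plane from the view point of complex crystallography. II}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{45} (1991), 167--244.

\bibitem[CLS81]{CLS}
D.~G.~Corneil, H.~Lerchs, and L.~Stewart Burlingham, \emph{Complement reducible graphs}, Discrete Appl. Math. \textbf{3} (1981), 163--174.

\bibitem[FLM77]{FLM}
T.~Figiel, J.~Lindenstrauss, and V.~D.~Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. \textbf{139} (1977), 53--94.

\bibitem[FPP21]{FPP}
P.~Frankl, J.~Pach, and D.~P\'alv\"olgyi, \emph{Exchange properties of finite set-systems}, 2021. arXiv:2103.14358.

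\bibitem[FHMNV26]{FHMNV}
F.~Frick, K.~Hosseini, E.~Myzelev, A.~Narnapatti, and A.~Vasileuski, \emph{A topological Figiel--Lindenstrauss--Milman theorem and its applications}, version of September 17, 2026. arXiv:2609.10402.

\bibitem[FW05]{FW}
K.~Fukuda and C.~Weibel, \emph{On $f$-vectors of Minkowski additions of convex polytopes}, 2005. arXiv:math/0510470.

\bibitem[GSY26]{GSY}
D.~Guyer, S.~Steinerberger, and Y.~Yang, \emph{An efficient triangulation of $\R P^5$}, 2026. arXiv:2603.07808.

\bibitem[Han56]{Hanner}
O.~Hanner, \emph{Intersections of translates of convex bodies}, Math. Scand. \textbf{4} (1956), 65--87.

\bibitem[K\"uh87]{Kuhnel}
W.~K\"uhnel, \emph{Minimal triangulations of Kummer varieties}, Abh. Math. Sem. Univ. Hamburg \textbf{57} (1987), 7--20.

\bibitem[Mil25]{Milo}
T.~Milo, \emph{On the Figiel--Lindenstrauss--Milman inequality}, 2025. arXiv:2504.13571.

\bibitem[Rei91]{Reisner}
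S.~Reisner, \emph{Certain Banach spaces associated with graphs and CL-spaces with $1$-unconditional bases}, J. London Math. Soc. (2) \textbf{43} (1991), 137--148.

\bibitem[VZ19]{VZ}
L.~Venturello and H.~Zheng, \emph{A new family of triangulations of $\R P^d$}, 2019. arXiv:1910.07433.

\end{thebibliography}}

\end{document}
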